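# The maximum number of distinct squares in a word is n − Θ(√n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Brlek and Li that a word of length $n$ has at most $\lceil n+1-\sqrt n-\log_2\sqrt n\,\rceil$ distinct squares. The best previous alphabet-independent bound was $n-\Omega(\log n)$. We also improve the lower bound of Fraenkel and Simpson. Finally, we show that the square-root term is peculiar to squares: for each $k\ge3$ there are arbitrarily long binary words with $n/(k-1)-O(\log n)$ distinct $k$-th powers.

## 1. Introduction

Let $\mathrm{Sq}(w)$ be the number of distinct nonempty factors of $w$ of the form $xx$, and let $\mathrm{Sq}(n)$ be its maximum over words of length $n$.

Fraenkel and Simpson [6] used the Three Squares Lemma to prove $\mathrm{Sq}(n)<2n$. They also constructed binary words with about $n-2.04\sqrt n$ distinct squares. Bannai, Mieno and Nakashima [2] proposed Lyndon words as a tool for studying squares.

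Brlek and Li [3] proved $\mathrm{Sq}(w)\le n-\sigma$, where $\sigma$ is the number of distinct letters. In [4] they proved $\mathrm{Sq}(n)\le n-\Omega(\log n)$ and conjectured the bound of Theorem 1 below. The best previous upper bound, due to Tomita, Guo and I [10], is
$$n-\sigma-\log_2 n+O(\log(\sigma+\log n)).$$
Thus the order of $n-\mathrm{Sq}(n)$ was known only to lie between $\log n$ and $\sqrt n$. We close this gap by proving the conjecture for every $n$.

**Theorem 1.** *Every word $w$ of length $n\ge1$, over any alphabet, satisfies*
$$\mathrm{Sq}(w)\le\left\lceil n+1-\sqrt n-\log_2\sqrt n\,\right\rceil .$$

**Theorem 2.** *For every $n$, some binary word of length $n$ has at least $n-\sqrt{19n/6}-O(n^{1/4})$ distinct squares.*

In particular, $\sqrt n\le n-\mathrm{Sq}(n)\le1.78\sqrt n$ for all large $n$.

For $k$-th powers, Li, Pachocki and Radoszewski [8] proved the upper bound $(n-\sigma)/(k-1)$ and the lower bound $n/(k-1)-O(\sqrt n)$. For fixed $k$, the upper bound was lowered to $n/(k-1)-\Omega(\log n)$ in [10]. When $k\ge3$, it is the logarithmic term that cannot be improved.

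**Theorem 3.** *Fix $k\ge3$. For infinitely many $n$, some binary word of length $n$ has at least $n/(k-1)-O(\log n)$ distinct $k$-th powers. For every $n$, some word of length $n$ has at least $n/(k-1)-O(\log^2n)$ of them.*

**Method.** We start from the circuit count of [3, 8], in the Lyndon-word formulation of [10]. The Rauzy graphs of $w$ have total cycle-space dimension $n$, and each square uses up one dimension. Each conjugacy class that contributes squares leaves at least one dimension unused. So a word with nearly $n$ squares has few classes, and some class has a large period $P$.

Our main estimate (Proposition 10) shows that one such class forces about $P/4$ further unused dimensions. Balancing $n/P$ against $P/4$ gives $\sqrt n$. The new tool is an explicit formula expressing a long circuit in terms of short ones (Lemma 4), which rests on a lemma of [2]. The halving argument behind the logarithmic term is adapted from [10]. The spare circuits of high powers were also exploited in [7], for circular words.

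## 2. Lyndon words

Positions start at $0$, and $v[i,j)$ is the factor of $v$ on positions $i,\dots,j-1$. We write $z^\infty$ for the two-sided periodic word with $z^\infty[0,|z|)=z$, and $|v|_x$ for the number of occurrences of $x$ in $v$. Logarithms are to base 2.

Fix an order on the alphabet. A nonempty word is *Lyndon* if it is smaller than all its nonempty proper suffixes. We use the following facts.

**(L1)** A Lyndon word $z$ is primitive and unbordered, and $z^\infty[0,k)$ is the least factor of length $k$ of $z^\infty$. If $|z|\ge2$, then $z$ is a product of two Lyndon words. Every primitive word has exactly one Lyndon conjugate. If $x<y$ are Lyndon, then $xy$ is Lyndon and $x<xy<y$. See [9].

**(L2)** The union of two overlapping occurrences of Lyndon words is Lyndon. Indeed, let $xy$ and $yz$ be Lyndon, with $x,y,z$ nonempty. Since $xy$ is Lyndon and unbordered, $xyz$ is smaller than each of its proper suffixes starting inside $xy$. These include $yz$, which is smaller than all later suffixes.

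**(L3)** ([2, Lemma 2]) If $z$ is Lyndon, every occurrence of a Lyndon word $v$ in $z^\infty$ lies within one copy of $z$. Otherwise $v$ has a proper prefix $x$ that is a nonempty suffix of $z$, and a proper suffix $x'$ that is a nonempty prefix of $z$. This gives $z\le x<v<x'\le z$.

**(L4)** (Duval [5]) If $z$ is Lyndon, $z^\infty[0,k)=va$, and $a<b$ are letters, then $vb$ is Lyndon. Consequently, if $v$ is a nonempty prefix of a Lyndon word, the length of the longest Lyndon prefix of $v$ is a period of $v$.

**(L5)** If $u$ is Lyndon and $1<b\le|u|$, then $u$ has a Lyndon factor with length in $[b/2,b)$. To find one, split a shortest Lyndon factor of length at least $b$ into two Lyndon words.

**(L6)** If every factor of length $|z|$ of $v$ is conjugate to $z$, then $v$ has period $|z|$. This follows by comparing the letter counts of consecutive factors.

For a Lyndon word $z$ and $m\ge1$, let $[z]_m$ be the formal sum of the words $z^\infty[i,i+m)$ for $0\le i<|z|$. We regard it as a real vector indexed by words of length $m$. Its coordinates sum to $|z|$.

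The independence statement in the next lemma is known [3, 10]. The formula is what we need.

**Lemma 4.** *The vectors $[z]_m$, for Lyndon words $z$ with $|z|\le m$, are linearly independent.*

*Suppose that $u$ is Lyndon and $[u]_m$ lies in their span. Let $I_1,\dots,I_t$, from left to right, be the inclusion-maximal intervals of $u$ among those spelling Lyndon words of length at most $m$. Then*
$$[u]_m=\sum_{j=1}^t[I_j]_m-\sum_{j=1}^{t-1}\sum_{f}[f]_m, \tag{1}$$
*where $f$ ranges over the inclusion-maximal Lyndon intervals of $I_j\cap I_{j+1}$. After equal terms are collected, a longest $I_j$ has a positive coefficient.*

*Proof.* For a Lyndon word $x$ with $|x|\le m$, let $\lambda_x$ be the functional summing the coordinates of the words that begin with $x$. By (L3), $\lambda_x([z]_m)=|z|_x$ for every Lyndon word $z$.

The matrix $(|z|_x)$, indexed by Lyndon words of length at most $m$ in order of length, is triangular with unit diagonal. This proves independence. It also shows that a vector in the span is determined by the values of the $\lambda_x$.

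Each occurrence of $x$ in $u$ lies in a nonempty set of consecutive intervals $I_j$. Hence
$$|u|_x=\sum_j|I_j|_x-\sum_j|I_j\cap I_{j+1}|_x .$$
By (L2), the intervals $f$ within one intersection are disjoint, so $|I_j\cap I_{j+1}|_x=\sum_f|f|_x$. Thus every $\lambda_x$ agrees on the two sides of (1). Finally, each $f$ is strictly shorter than some $I_j$, so a longest $I_j$ cannot cancel. ∎

## 3. Counting circuits

Fix a word $w$ of length $n$. For $1\le m\le n$, the *Rauzy graph at level $m$* has the factors of $w$ of length $m-1$ as vertices. Each factor of length $m$ is an edge from its prefix to its suffix.

This graph is weakly connected, so its cycle space has dimension (edges) − (vertices) + 1. Summed over all levels, these dimensions telescope to $n$.

A Lyndon word $z$ is *present* at level $m$ if every factor of length $m$ of $z^\infty$ occurs in $w$. It is then present at all lower levels, and $[z]_m$ is the vector of a closed walk. It is *active* at level $m$ if it is present there and $|z|\le m$. A *root* is a word that is active at some level.

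Let $\delta_m$ be the dimension of the cycle space at level $m$ minus the number of words active there. By Lemma 4, $\delta_m\ge0$. Level $m$ is *tight* if $\delta_m=0$, that is, if the active words give a basis. Level 1 is tight.

We divide the pairs $(z,m)$ with $z$ active at level $m$ into three kinds:

- *initial*, if $m=|z|$;
- *useful*, if $\lceil m/|z|\rceil$ is even;
- *wasted*, if $\lceil m/|z|\rceil$ is odd and at least 3.

Let $N,S,W$ be their respective numbers, so that $N$ is the number of roots. Put $\Delta=\sum_m\delta_m$ and $D=N+W+\Delta$. Then
$$n=S+D. \tag{2}$$

**Lemma 5** (cf. [3, 8, 10]). $\displaystyle \mathrm{Sq}(w)\le S\le W+\sum_{z\text{ root}}|z|$.

*Proof.* Every square is $v^{2j}$ for a unique $j\ge1$ and a unique conjugate $v$ of a Lyndon word $z$. Fix $z$ and $j$, and suppose that $\rho\ge1$ such squares occur in $w$.

Among any $|z|-\rho+1$ consecutive positions of $z^\infty$, one starts such a square. So $z$ is present at level $2j|z|-(|z|-\rho)$. This provides $\rho$ useful pairs $(z,m)$ with $\lceil m/|z|\rceil=2j$, and proves the first inequality.

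For the second, if $(z,m)$ is useful and $m>2|z|$, then $(z,m-|z|)$ is wasted. ∎

Call a level *marked* if it is not tight or is the length of a root.

**Lemma 6.** *Let $z$ be present at level $\ell$.*

*(a) The word $z$ is wasted at no fewer than $\ell/2-|z|$ levels up to $\ell$. If $\ell\ge3|z|$, it is wasted at no fewer than $\ell/4$ of them.*

*(b) If $z^\infty$ has a factor $X$ of length $\ell+c-1$ and period $c$, then $X$ is a factor of $\alpha^\infty$ for a Lyndon word $\alpha$ that is present at level $\ell$ and whose length divides $c$.*

*(c) If $z^\infty$ has an unbordered factor of length $\ell$, then $\ell$ is marked.*

*Proof.* (a) Above level $2|z|$, wasted and useful levels alternate in blocks of size $|z|$, starting with a wasted block. Both bounds follow.

(b) Take the Lyndon conjugate $\alpha$ of the primitive root of $X[0,c)$. Every factor of length $\ell$ of $\alpha^\infty$ occurs in $X$.

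(c) Suppose $\ell$ is tight. Then $[z]_\ell$ is a combination of vectors of active words, so the given factor occurs in $y^\infty$ for some active $y$. Since the factor is unbordered, $|y|=\ell$. ∎

## 4. A long root at a tight level

Throughout this section, $u$ is a root of length
$$p=m+1+G,\qquad G\ge0,$$
and level $m$ is tight. We also assume that
$$m/3<|x|<p-3G\quad\text{for every }x\text{ active at level }m. \tag{3}$$

**Lemma 7.** *We have $m\ge4G$. There are words $z,y$ and a multiset $\mathcal N$ of words, all active at level $m$, such that*
$$[u]_m+\sum_{c\in\mathcal N}[c]_m=[z]_m+[y]_m. \tag{4}$$
*Moreover, $z$ is a prefix of $u$, and $y=u[a,b)$ with $a>G$ and $b>m$.*

*Proof.* Since $m$ is tight, (1) holds. By independence, every word with a nonzero collected coefficient is active. In particular a longest $I_j$ is active, so all the $I_j$ have length less than $p-3G$. By (L5),
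$$(m+1)/2<p-3G=m+1-2G,$$
which gives $m\ge4G$.

Call an interval $[a,b)$ *left* if $a\le G$, and *right* if $b\ge m+1$. Every interval of length greater than $m$ is both. No $I_j$ is both, since it would have length at least $p-2G$. If two distinct $I_j$ overlap, their union is Lyndon by (L2), and has length greater than $m$ by maximality. Thus one of them is left and the other is right.

Split a shortest Lyndon interval of length greater than $m$ into two Lyndon intervals. Extend these to members $I',I''$ of our list. Then $I'$ is left, $I''$ is right, and together they cover $[G,m+1)$. It follows that $G\in I'$ and $m\in I''$.

No other $I_j$ meets $[G,m+1)$. If one did and overlapped $I'$, it would be right, so it would contain $m$. It would then overlap $I''$ and so also be left, a contradiction. The case in which it overlaps $I''$ is symmetric. Hence all other $I_j$ have length at most $G\le m/4$, and are not active.

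Only $I'$ and $I''$ can therefore contribute positive collected coefficients to (1). The coordinates of $[u]_m$ sum to $p>m$, so both contributions survive. This gives (4), with $z$ and $y$ spelled by $I'$ and $I''$.

Finally, $u[0,m)$ has period $|I_1|$ by (L4), and it contains the unbordered word $z$. So $|I_1|\ge|z|>G$, which forces $I_1=I'$. ∎

Put
$$q=|z|,\qquad r=|y|,\qquad d=p-q,\qquad e=p-r.$$
By (3), $d,e\ge3G+1$. Equivalently, $m-q\ge2G$ and $m-r\ge2G$.

**Lemma 8.** *Suppose that $q,r>p/2$. Then there are distinct roots $\alpha,\beta$, with $|\alpha|\le e$ and $|\beta|\le d$, active at levels $\ell_1,\ell_2<p$ respectively, such that*
$$\ell_1+\ell_2=d+e+m-G-1 .$$

*Proof.* Both $z$ and $y$ are unbordered and longer than $p/2$, so each occurs only once in $u$. Neither occurrence contains the other. By (L3), $z$ does not occur in $y^\infty$, and $y$ does not occur in $z^\infty$.

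Let $U=u^\infty$ and $V_i=U[i,i+m)$. Call $V_i$ a *$z$-window* if it occurs in $z^\infty$, and define *$y$-windows* likewise. By (4), every $V_i$ is of at least one of these kinds. By (L6), a union of consecutive $z$-windows has period $q$, and a union of consecutive $y$-windows has period $r$.

*Step 1: a common prefix of $u$ and $y$.* The window $V_0=V_p$ is a $z$-window, and $V_a$ is not. Let $t<p$ be largest such that $V_t$ is not a $z$-window. Then $U[t+1,p+m)$ has period $q$.

If $t<d$, this gives $U[p-q,p)=U[p,p+q)=z$, a border of $u$. Hence $t\ge d$, and
$$k:=t+m-p=t-G-1\ge2G.$$

The $y$-window $V_t$ ends with $u[0,k)$. For $k'=\min(k,r)$, the word $u[0,k')$ therefore occurs in $y^\infty$, while $y[0,k')$ occurs in $u$. By (L1), these two words are equal. Since $y$ is not a prefix of $u$, we conclude that
$$k<r,\qquad y[0,k)=u[0,k).$$

*Step 2: $y$ is a suffix of $u$.* The window $V_a$ has period $r$, and $p-b\le G\le m-r$. So $u[b,p)$ is a prefix of $y$. Its length is at most $k$, so it is also a prefix of $u$, and must be empty. Thus $b=p$ and $a=e$. Step 1 now gives
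$$U[j]=U[j-e]\qquad(e\le j<e+k). \tag{5}$$

*Step 3: the windows $V_0,\dots,V_{G+1}$.* The window $V_{G+1}=u[G+1,p)$ contains $y$, so it is a $y$-window. Let $s\le G$ be largest such that $V_0,\dots,V_s$ are all $z$-windows.

If $s<G$, then $U[s+m]\ne U[s+m-q]$. Since $m-q\ge2G$, both positions lie in each of $V_{s+1},\dots,V_G$, so none of these is a $z$-window. In all cases, $V_{s+1},\dots,V_{G+1}$ are $y$-windows.

*Step 4: two periodic factors.* We now know that $U[s+1,p)$ has period $r$, and $U[t+1,p+s+m)$ has period $q$. Since $U$ has period $p$, these facts and (5) give
$$U[j]=U[j-e]\quad(s+1\le j<e+k),\qquad U[j]=U[j-d]\quad(t+1\le j<d+s+m).$$
So $X=U[s+1-e,e+k)$ has period $e$, and $Y=U[t+1-d,d+s+m)$ has period $d$. Their lengths are $\ell_1+e-1$ and $\ell_2+d-1$, where
$$\ell_1=e+k-s,\qquad \ell_2=d+s+m-t.$$
These numbers have the required sum.

From $s\le k<r$ we get $e\le\ell_1<p$. From $d\le t\le r+G\le m$ we get $d\le\ell_2<p$. Lemma 6(b), applied to $X$ and $Y$, gives $\alpha$ and $\beta$ active at these levels.

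The factors $X$ and $Y$ cover $u$ and overlap in $d+e-G-2\ge|\alpha|-1$ positions. So every factor of $u$ of length $|\alpha|$ lies in $X$ or in $Y$. If $\alpha=\beta$, then (L6) would give $u$ the period $|\alpha|<p$, which is impossible. ∎

## 5. The cost of a long root

Let $P$ be the greatest length of a root, and let $\omega_\ell$ be the number of wasted pairs at level $\ell$. For $\ell\le P$, define
$$\mu_\ell=\begin{cases}1&\text{if $\ell$ is not tight},\\ 1-\ell/P&\text{if $\ell$ is tight and marked},\\ 0&\text{otherwise.}\end{cases}$$
Put $\varphi(x)=\log x-(x-1)/P$.

**Lemma 9.** *Let $a\le b\le P$ be integers, with $a$ marked.*

*(a) If $b\le2a$, then $\mu_a\ge\varphi(b)-\varphi(a)$.*

*(b) In all cases, $\sum_{a\le\ell<b}\mu_\ell\ge\varphi(b)-\varphi(a)$.*

*Proof.* (a) Put $v=a/b\in[1/2,1]$. Then
$$\varphi(b)-\varphi(a)+\frac aP=-\log v+\frac{2a-b}P\le-\log v+2v-1\le1.$$
The last step holds because the function is convex and equals 1 at both endpoints. Now use $\mu_a\ge1-a/P$.

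(b) Use induction on $b$, the case $b=a$ being trivial. Apply (L5) and Lemma 6(c) to a root of length $P$ to obtain a marked level $b'\in[b/2,b)$. If $b'<a$, replace it by $a$. Apply (a) to $b',b$ and the induction hypothesis to $a,b'$. ∎

Define
$$R(p)=\sum_{\ell<p}(\omega_\ell+\mu_\ell)-\varphi(p),\qquad F(p)=\frac{p-6}4-\frac{p-1}{2P}.$$

**Proposition 10.** *If $p$ is the length of a root, then $R(p)\ge F(p)$.*

*Proof.* We use induction on $p$. Lemma 9(b) with $a=1$ gives $R\ge0$ on $\{1,\dots,P\}$. This settles $p\le6$.

Let $u$ be a root of length $p\ge7$. Let $m$ be the largest tight level below $p$, and put $G=p-1-m$. For $\ell\ge6$ we have
$$\varphi(\ell+1)-\varphi(\ell)\le\log(7/6)<1/4. \tag{6}$$
If $m\le5$, then levels $6,\dots,p-1$ are not tight, and $R(p)\ge R(6)+\frac34(p-6)\ge F(p)$. So assume $m\ge6$.

**Reduction to (3).** Let $Q$ be the greatest length of a word active at level $m$. By Lemma 4 and (L5), $Q\ge(m+1)/2$.

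For a root length $p'\le Q$, write $\Omega(p')=\sum_{p'\le\ell<p}\omega_\ell$. Apply Lemma 9(b) from $p'$ to $Q$, and count level $Q$ and the $G$ non-tight levels above $m$. This gives
$$R(p)\ge R(p')+\Omega(p')+G+\mu_Q-\bigl(\varphi(p)-\varphi(Q)\bigr). \tag{7}$$
By Lemma 9(a), $\mu_Q\ge\varphi(m+1)-\varphi(Q)$. Together with (6), this gives
$$R(p)\ge R(p')+\Omega(p')+3G/4.$$
Note also that $F(p)-F(p')\le(p-p')/4$.

If $Q\ge p-3G$, we are done by taking $p'=Q$. If some word active at level $m$ has length at most $m/3$, take $p'=1$. Lemma 6(a) then gives $R(p)\ge(m+3G)/4\ge F(p)$.

We may therefore assume (3) and use the notation of Section 4. Summing coordinates in (4) gives
$$q+r=p+\sum_{c\in\mathcal N}|c|.$$
Put $A=\max(q,r)$. Then $Q\ge A\ge p/2$, so (7) and Lemma 9(a) give
$$R(p)\ge R(p')+\Omega(p')+G\qquad\text{for every root length }p'\le A. \tag{8}$$
In particular, **it suffices to show $\Omega(A)+G\ge(p-A)/4$.** By (3), each word $x$ active at level $m$ is wasted at every level in $(2|x|,m]$.

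**Case 1: $\mathcal N$ contains a word $c$.** Then $|c|\le q+r-p=p-d-e$.

Suppose that $2|c|\le A$ and $2|c|<m$. Then $c$ is wasted at level $m$, and at every level of $[A,m]$ except possibly $A$. So $\Omega(A)\ge(m+1-A)/2$, which suffices.

Otherwise $2|c|>A$ or $2|c|\ge m$. In either case $2|c|\ge A$, and
$$\min(q,r)\ge p-A+|c|\ge p-A/2>p/2.$$
Take $\alpha,\beta$ from Lemma 8, and put $\eta=d+e-|\alpha|-|\beta|\ge0$.

If $2|c|<m$, then $2|c|>A\ge|c|+\max(d,e)$, so $c$ is longer than both $\alpha$ and $\beta$. Thus the following count includes no wasted pair twice. For $p'\le\min(|\alpha|,|\beta|)$,
$$\begin{aligned}
\Omega(p')+G&\ge G+\frac{\ell_1+\ell_2}2-|\alpha|-|\beta|+\max(0,m-2|c|)\\
&=\frac{p-d-e}2-1+\eta+\max(0,m-2|c|)\\
&\ge\frac{|c|}2-1+\eta+\frac{m-2|c|}4\\
&=\frac{p-5-G}4+\eta .
\end{aligned}$$

If $G\le1$, apply (8) with $p'=1$. If $G\ge2$, take $p'=\min(|\alpha|,|\beta|)$. Then $p'+\eta\ge\min(d,e)\ge3G+1$, so (8) and induction give
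$$R(p)\ge\frac{p+2G-10}4-\frac{p'-1}{2P}\ge F(p).$$

**Case 2: $\mathcal N$ is empty.** Put $B=\min(q,r)$ and $C=A-B$, so that $p=A+B=2B+C$.

The closed walk of $u$ uses exactly the edges of the walks of $z$ and $y$. These two walks therefore share a vertex $V$, which is a word of length $m-1$. Since $m\ge6$ and $m\ge4G$, we have $m-1\ge p/2$.

If $A=B$, then $V$ shows that $z$ and $y$ are conjugate, hence equal. By (L6), $u$ would then have period $A$. So $C\ge1$.

If $A>2B$, the shorter of $z,y$ is wasted throughout $[A,m]$, which suffices. So assume $A\le2B$. The shorter word is wasted at the levels in $(2B,m]$, and $m-2B=C-1-G$. These wasted pairs, together with $G$, contribute
$$M:=\max(G,C-1)$$
to $\Omega(A)+G$. If $M\ge B/4$, we are done. We may thus assume
$$B\ge4G+1,\qquad B\ge4C-3.$$
Since $p\ge7$, it follows that $C<B$.

Let $Z$ be the periodic extension of the longer of $z,y$, shifted so that $Z[0,m-1)=V$. Then
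$$Z[j]=Z[j+B]=Z[j-C]\qquad(0\le j<m-1-B).$$
So $Z$ has a factor $X$ of period $C$ and length $\ell+C-1$, where
$$\ell=m-B=A-1-G\ge C.$$
Lemma 6(b) gives a word $\alpha$ active at level $\ell$, with $|\alpha|\le C<B$. Adding its wasted pairs, and using $M\ge(G+C-1)/2$, we obtain
$$\Omega(|\alpha|)+G\ge M+\frac\ell2-|\alpha|\ge\frac{p+3C-4}4-|\alpha|. \tag{9}$$
If $C\le2$, the right side is at least $(p-6)/4$, and (8) with $p'=1$ finishes the proof.

It remains to treat $C\ge3$, for which $B\ge3C$. We claim that some marked level $\rho$ lies in $[A/2,B)$.

Extend $X$ to the right in $Z$, up to and including the first letter that breaks the period $|\alpha|$. Such a letter exists because $Z$ repeats an unbordered word of length $A>|\alpha|$. Call the resulting factor $X'$. Its length is at least $\ell+C$.

As in [1], choose an auxiliary alphabet order in which the last letter of $X'$ exceeds the letter predicted by the period. Apply (L4) to the Lyndon conjugate of $\alpha$ for this order. It shows that the suffixes of $X'$ starting in one residue class modulo $|\alpha|$ are Lyndon for this order, and hence unbordered.

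Since $\lceil A/2\rceil\le A-G=\ell+1$, one of these suffixes has a length $\rho$ with
$$\lceil A/2\rceil\le\rho<\lceil A/2\rceil+C\le B .$$
Lemma 6(c) proves the claim.

The levels $\rho<B<A\le m$ are distinct and marked, and $\rho\ge|\alpha|$. Lemma 9 gives
$$\sum_{|\alpha|\le j<\rho}\mu_j\ge\varphi(\rho)-\varphi(|\alpha|),\qquad \mu_\rho\ge\varphi(A)-\varphi(\rho),\qquad \mu_A\ge\varphi(p)-\varphi(A).$$
This leaves $\mu_B\ge1-B/P$ unused. By (9) and induction,
$$R(p)\ge F(|\alpha|)+\frac{p+3C-4}4-|\alpha|+1-\frac BP .$$
The right side decreases as $|\alpha|$ increases. At $|\alpha|=C$ it equals
$$\frac{p-6}4-\frac{2B+C-1}{2P}=F(p).$$
This completes the induction. ∎

## 6. Proof of Theorem 1

Put $\xi=\sqrt n$. By (2), Lemma 5 and integrality, it suffices to prove
$$D+2>\xi+\log\xi. \tag{10}$$

If $P=1$, Lemma 5 gives $S\le W+N\le D$. Then $D+2\ge\xi^2/2+2\ge2\xi>\xi+\log\xi$.

Suppose $P\ge2$, and put $h=\frac1P\sum_{z\text{ root}}|z|$. At least two letters are roots, while $\mu_1$ accounts for only one of them. Therefore
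$$D-W-h=\Delta+\sum_{z\text{ root}}\Bigl(1-\frac{|z|}P\Bigr)\ge\sum_{\ell<P}\mu_\ell+1-\frac1P .$$
Since $\varphi(P)+1-1/P=\log P$, Lemma 9(b) and Proposition 10 give, respectively,
$$W\le D-h-\log P,\qquad h\le D-F(P)-\log P .$$
Combining these with (2) and Lemma 5, we obtain
$$\begin{aligned}
n&\le hP+W+D\\
&\le h(P-1)+2D-\log P\\
&\le(P+1)(D+2)-\frac{P(P-1)}4-P\log P-4-\frac{P-1}{2P}.
\end{aligned}$$

Suppose that (10) fails, and put $\theta=(P+1)/2$. Substitute $D+2\le\xi+\log\xi$ and $(P-1)/(2P)\ge1/4$. Rearranging gives
$$\frac{19}4\le\Bigl[2\theta\log\frac\xi\theta-(\xi-\theta)^2\Bigr]+\Bigl[(P+1)\log(P+1)-P\log P-\frac{P+1}4\Bigr].$$

The first bracket is at most
$$\frac{2(\xi-\theta)}{\ln2}-(\xi-\theta)^2\le\frac1{(\ln2)^2}<2.09.$$
The second has derivative $\log(1+1/P)-1/4$, so its maximum over the integers is attained at $P=5$ or $P=6$. Both values are less than $2.41$.

Thus $4.75<4.50$, a contradiction. ∎

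## 7. Constructions

Let $z$ be primitive. A factor of $z^\infty$ of length $k|z|+j-1$, where $1\le j\le|z|$, contains $j$ distinct $k$-th powers of length $k|z|$. Both proofs below use this observation.

### Proof of Theorem 2

We replace the beginning of the Fraenkel–Simpson word [6] by shorter blocks. For $0\le r<t<L$, let
$$w=\prod_{i=r}^{t}0^i1\;\cdot\;\prod_{i=t}^{L-1}0^{i+1}1\,0^i1\,0^{i+1}1 .$$
It contains the following periodic factors.

| Factor | Range | Period | Squares |
|---|---|---|---|
| $0^L$ | | $1$ | $\lfloor L/2\rfloor$ |
| $0^{i-1}10^i10^i$ | $r<i<t$ | $i+1$ | $i$ |
| $0^i10^i10^i$ | $t\le i<L$ | $i+1$ | $i+1$ |
| $0^{L-1}10^L10^{L-1}$ | | $L+1$ | $L-1$ |
| $0^{i-1}1(0^i10^{i+1}1)^20^i$ | $t\le i\le L-2$ | $2i+3$ | $2i+1$ |
| $0^{L-2}1(0^{L-1}10^L1)^2$ | | $2L+1$ | $L$ |

Squares from different entries differ in length or in their number of 1s. Hence
$$\mathrm{Sq}(w)\ge\lfloor L/2\rfloor+\sum_{r<i<t}i+\sum_{i=t}^{L-1}(3i+2).$$
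Since $|w|=\sum_{i=r}^t(i+1)+\sum_{i=t}^{L-1}(3i+5)$, we get
$$|w|-\mathrm{Sq}(w)\le3L-t+1-\lfloor L/2\rfloor .$$

Take $L=5s$ and $t=3s$. The last bound becomes $19s/2+O(1)$, and for $r=0$ the length is $57s^2/2+O(s)$.

Given a large $n$, choose the least $s$ for which this length is at least $n$. Then $s=\sqrt{2n/57}+O(1)$, and the excess length is $O(s)$. Increase $r$ until the length first becomes at most $n$. This happens with $r=O(\sqrt s)$, and the length then falls short of $n$ by at most $r$. Append letters to reach length $n$. The resulting word has at least
$$n-\frac{19s}2-O(\sqrt s)=n-\sqrt{19n/6}-O(n^{1/4})$$
distinct squares. ∎

### Proof of Theorem 3

We use the classical Christoffel pairs. They are generated from $(0,1)$ by the moves $(x,y)\mapsto(x,xy)$ and $(x,y)\mapsto(xy,y)$. By (L1), all words obtained are Lyndon.

Write ${}^-x$ for $x$ without its first letter, and $y^-$ for $y$ without its last letter. Every pair $(x,y)$ has the following property:

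> (∗) $y^-$ is a prefix of a power of $x$, and ${}^-x$ is a suffix of a power of $y$.

This is trivial for $(0,1)$. Suppose it holds for $(x,y)$. Then $xy^-$ is a prefix of a power of $x$. Also ${}^-x$ is a suffix of $({}^-x)y$, since both are suffixes of a power of $y$. So (∗) holds for $(x,xy)$, and the other move is symmetric.

Start with the list $0,1$. Insert $01$ between its entries, then insert $001$ between $0$ and $01$. From then on, the two most recently inserted words are adjacent. At each step, insert their concatenation, in list order, between them.

After $t\ge2$ insertions we have a list
$$z_0=0,\quad z_1=001,\quad z_2,\ \dots,\quad z_t=01,\quad z_{t+1}=1.$$
Consecutive entries form Christoffel pairs. The lengths of $z_1,\dots,z_t$ are, in some order, the $t$ Fibonacci numbers $2,3,5,8,\dots$.

For $1\le i\le t$, put
$$\nu_i=\frac{|z_{i-1}|+|z_{i+1}|}{|z_i|}.$$
This ratio is 1 when the word is inserted, and increases by 1 with each later insertion next to it. There are at most two such insertions, so $\nu_i\in\{1,2,3\}$. Since $k\ge3$, all exponents in
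$$w=0\;z_1^{\,k+1-\nu_1}z_2^{\,k+1-\nu_2}\cdots z_t^{\,k+1-\nu_t}\;1$$
are positive.

By (∗), the factor $({}^-z_{i-1})\,z_i^{\,k+1-\nu_i}\,(z_{i+1}^-)$ of $w$ has period $|z_i|$. Its length is $(k+1)|z_i|-2$, so it contains $|z_i|-1$ distinct $k$-th powers of length $k|z_i|$.

Put $H=\sum_{i=1}^t|z_i|$. Then $w$ has at least $H-t$ distinct $k$-th powers, and
$$|w|=2+(k+1)H-\sum_{i=1}^t\bigl(|z_{i-1}|+|z_{i+1}|\bigr)=(k-1)H+5 .$$
Since $t=O(\log H)$, the first assertion follows.

The lengths of successive words in this family have bounded ratio. A greedy choice therefore writes any $n$ as a sum of $O(\log n)$ such lengths plus a bounded remainder. Concatenating the corresponding words over disjoint alphabets, and padding, proves the second assertion. ∎

## 8. Remaining questions

We do not know whether $(n-\mathrm{Sq}(n))/\sqrt n$ converges. Its limit points lie in $[1,\sqrt{19/6}\,]$. For $k\ge3$, we do not know whether the error term $O(\log n)$ of Theorem 3 can be attained at every length.
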